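\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Log}{Log}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathscr S}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the polar decomposition of quadratic semigroups]
{A short proof of the polar decomposition of quadratic semigroups and of their regularizing effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of P.~Alphonse and J.~Bernier on the polar decomposition of semigroups generated by accretive quadratic differential operators. Duhamel's formula replaces the calculus of Fourier integral operators, and the selfadjoint part is given by a formula that compares it directly with a Gramian matrix. Their anisotropic lower bound follows in a few lines, together with a matching upper bound, on any bounded time interval. We also recover their regularizing and subelliptic estimates in full.
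\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
$$\partial_tu+q^w(x,D_x)u=0,\qquad u(0,\cdot)=u_0\in L^2(\R^n),$$
where $q:\R^{2n}\to\C$ is a quadratic form with $\re q\ge0$. We call such a form \emph{accretive}. If $Q$ is the symmetric matrix of $q$, its Weyl quantization is
$$q^w=\begin{pmatrix}x&D_x\end{pmatrix}Q\begin{pmatrix}x\\ D_x\end{pmatrix},\qquad D_x=-i\nabla,$$
with domain $D(q^w)=\{u\in L^2:q^wu\in L^2\}$. By \cite[pp.~425--426]{H95}, $-q^w$ generates a strongly continuous contraction semigroup $(e^{-tq^w})_{t\ge0}$ on $L^2(\R^n)$. This fact, which is needed to state the results, is all that we quote from the theory of quadratic semigroups.

P.~Alphonse and J.~Bernier \cite{AB} proved that $e^{-tq^w}$ has a polar decomposition
\begin{equation}\label{polar}
e^{-tq^w}=e^{-ta_t^w}U_t,
\end{equation}
where $a_t$ is a nonnegative quadratic form, analytic in $t$, and $U_t$ is metaplectic. From a lower bound on $a_t$ they deduced smoothing and subelliptic estimates conjectured by M.~Hitrik, K.~Pravda-Starov and J.~Viola \cite{HPV1}. Our purpose is to prove these results more simply. The simplification has three sources.

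First, a matrix factorization is turned into an operator factorization by differentiating both in $t$. The two logarithmic derivatives are given by the same quadratic form. In this way we need neither Fourier integral operators nor Mehler's formula, and there is no unknown sign to determine.

Second, the matrix of $a_t$ is
\begin{equation}\label{formula}
A_t=W_t\,\varphi(-4itW_tJW_t)\,W_t,\qquad \varphi(z)=\frac{\Log(1+z)}z,
\end{equation}
where $W_t$ is the square root of an explicit Gramian $G_t$ and $J$ is the standard symplectic matrix. The argument of $\varphi$ is Hermitian and $\varphi>0$ on $(-1,+\infty)$. So $A_t$ is nonnegative and comparable to $G_t$. This replaces the Cayley transform, the series expansions and the non-commutative perturbation theory of \cite[Sections 3, 4, 7.6 and 7.7]{AB}.

Third, the terms of the anisotropic bound are the initial values of a closed linear differential system, and one component of this system determines all the others. The bound then follows by compactness.

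We keep several ideas of \cite{AB}: the study of the matrix $K_t$ below, its integral representation \eqref{K} and the continuity argument for its spectrum, the definition of $A_t$ and $H_t$ through $\Log K_t$, and, in Section \ref{reg}, the slicing of $e^{-ta_t^w}$ and the use of phase space translations. No result of \cite{AB} is assumed.

\subsubsection*{Outline of the work} Section \ref{results} states the results and relates them to the literature. The decomposition \eqref{polar} is proved in Section \ref{split} and the bounds on $a_t$ in Section \ref{real}. Sections \ref{reg} and \ref{sub} contain the regularizing and the subelliptic estimates. Section \ref{app} is an appendix with a proof of the classical Egorov formula.

\subsubsection*{Convention} A polynomial $f$ on $\R^{2n}$ is extended holomorphically to $\C^{2n}$, which defines $f\circ M$ for a complex matrix $M$. The symmetric matrices of quadratic forms $p,r,a_t,b_t$ are denoted by $P,R,A_t,B_t$. Thus $p\circ M$ has matrix $M^TPM$.

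\subsubsection*{Notations} We write $\langle\cdot,\cdot\rangle$ for the bilinear dot product and $|\cdot|$ for the Hermitian norm on $\C^{2n}$. The scalar product of $L^2$ is $(\cdot,\cdot)$, and $\|\cdot\|$ is the $L^2$ norm or an operator norm. The Schwartz space is $\Sch$, and $\Log$ is the principal logarithm. Finally, $f\asymp g$ means $cg\le f\le c^{-1}g$ for some $c>0$.

\section{Formalism and main results}\label{results}

\subsection{Hamilton map and singular space}
Fix an accretive form $q$. Its Hamilton map is
$$F=JQ,\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
A matrix $M$ is symplectic if $MJM^T=J$. This holds for $M=e^{JP}$ whenever $P$ is symmetric. Following \cite{HP,HPV1}, we set
$$V_k=\bigcap_{j=0}^k\Ker\big(\re F(\im F)^j\big)\cap\R^{2n},\qquad S=\bigcap_{k\ge0}V_k.$$
The space $S$ is the \emph{singular space} of $q$, and $k_0$ is the least integer such that $V_{k_0}=S$. The \emph{index} $k_{X_0}$ of $X_0\in S^\perp$ is the least $k$ such that $X_0\in V_k^\perp$. Since $\re q\ge0$, the space $V_k$ is the kernel of the nonnegative form
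$$\rho_k(X)=\sum_{j=0}^k\re q\big((\im F)^jX\big),\qquad X\in\R^{2n}.$$

If $b$ is a real quadratic form, then $\pm ib$ are both accretive. Hence $b^w$ is selfadjoint and $e^{-ib^w}$ is unitary. If $b\ge0$, then $b^w\ge0$ as well. The finite products of operators $e^{-ib^w}$, with $b$ real, are the \emph{metaplectic operators}. They form the usual double cover of the real symplectic group, so this is the same notion as in \cite{H95,AB}.

\subsection{Polar decomposition of quadratic semigroups}
The main theorem is the following one \cite[Theorem 2.1]{AB}.

\begin{thm}\label{T1}
There exist nonnegative quadratic forms $(a_t)_{t\in\R}$, analytic in $t\in\R$, and metaplectic operators $(U_t)_{t\in\R}$ such that
$$\forall t\ge0,\quad e^{-tq^w}=e^{-ta_t^w}U_t.$$
Moreover, there exist $T>0$ and real quadratic forms $(b_t)_{-T<t<T}$, analytic in $t$, such that
$$\forall t\in[0,T),\quad e^{-tq^w}=e^{-ta_t^w}e^{-itb_t^w}.$$
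\end{thm}

The forms $a_t$ are unique, since $e^{-2ta_t^w}=e^{-tq^w}(e^{-tq^w})^*$ for $t\ge0$. The next result gives their size. Its lower bound, for small times, is \cite[Theorem 2.2]{AB}.

\begin{thm}\label{T2}
For every $T>0$, uniformly in $|t|\le T$ and $X\in\R^{2n}$,
$$a_t(X)\asymp\sum_{j=0}^{k_0}t^{2j}\re q\big((\im F)^jX\big).$$
\end{thm}

At a fixed time, the matrix factorization behind Theorem \ref{T1} is classical. It is a case of Potapov's polar form of $J$-contractive matrices \cite{Po} and of the Ol'shanskii decomposition \cite{Ol}, and \eqref{formula} is in the spirit of Potapov's theory of the modulus. On the operator side, the proof in \cite{AB} and the exact splittings of \cite{B} rely on H\"ormander's Fourier integral operators \cite{H95}. More recently, G.~Giacchi, L.~Rodino and D.~Tramontana \cite{GRT} obtained the polar decomposition of every element of the metaplectic, or oscillator, semigroup \cite{Ho,H95}. Giacchi \cite{G} showed that these elements are determined up to a scalar by their intertwining relations. Our proof does not require this semigroup to be constructed. Differentiating a product of exponentials, as we do, is a familiar device in Lie theory \cite{WN}. The rescaling used for Theorem \ref{T2} is equally familiar for controllability Gramians \cite{Se}.

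\begin{ex}
For the Kolmogorov operator, $q=\xi_2^2+ix_2\xi_1$, the Gramian \eqref{G} is the matrix of $\int_0^1(\xi_2+st\xi_1)^2\dd s$. It involves only the variables $\xi$, so $W_tJW_t=0$. Formula \eqref{formula} then gives the known expression $a_t=(\xi_2+t\xi_1/2)^2+t^2\xi_1^2/12$.
\end{ex}

\subsection{Regularizing effects of quadratic semigroups}
For $X_0=(x_0,\xi_0)$, we have $\langle X_0,X\rangle^w=\langle x_0,x\rangle+\langle\xi_0,D_x\rangle$. Short-time bounds for these operators composed with the semigroup were found in \cite{HPV1,HPV2} when $S=\{0\}$. The general results are \cite[Theorems 2.6 and 2.8]{AB}:

\begin{thm}\label{T3}
There exists $c>1$ such that for all $m\ge1$, $X_1,\dots,X_m\in S^\perp$ and $0<t\le1$,
$$\big\|\langle X_1,X\rangle^w\cdots\langle X_m,X\rangle^we^{-tq^w}\big\|
\le\frac{c^m\sqrt{m!}}{t^{k_{X_1}+\dots+k_{X_m}+\frac m2}}\prod_{j=1}^m|X_j|.$$
\end{thm}

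\begin{thm}\label{T4}
Let $t>0$ and $X_0\in\R^{2n}$. If $\langle X_0,X\rangle^we^{-tq^w}$ is bounded on $L^2(\R^n)$, then $X_0\in S^\perp$.
\end{thm}

\subsection{Subelliptic estimates for quadratic operators}
Let $\Lambda_k^2=1+\rho_k^w$, a positive selfadjoint operator. The last result is \cite[Theorem 2.10]{AB}. It extends the estimates of \cite{PS,HPV1}, which concern the case $S=\{0\}$.

\begin{thm}\label{T5}
There exists $c>0$ such that for all $u\in D(q^w)$,
$$\sum_{k=0}^{k_0}\big\|\Lambda_k^{\frac2{2k+1}}u\big\|\le c\big(\|q^wu\|+\|u\|\big).$$
\end{thm}

\section{Splitting of quadratic semigroups}\label{split}

In this section we prove Theorem \ref{T1}. We reduce it to a statement about matrices, which we then establish. The only tool is the classical Egorov formula, proved in Section \ref{app}.

\begin{lem}\label{egorov}
Let $p$ be accretive and $u\in\Sch$. Then $s\mapsto e^{-sp^w}u$ is continuous from $[0,+\infty)$ to $\Sch$, and for every polynomial $f$,
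\begin{equation}\label{E}
f^we^{-sp^w}u=e^{-sp^w}\big(f\circ e^{-2isJP}\big)^wu.
\end{equation}
\end{lem}

\begin{prop}\label{lift}
Let $p_{1,t},\dots,p_{m,t}$ be accretive forms that are $C^1$ in $t\in[0,\tau]$ and vanish at $t=0$. If
$$e^{-2iJP_{1,t}}\cdots e^{-2iJP_{m,t}}=e^{-2itJQ}$$
for all $t\in[0,\tau]$, then $e^{-p_{1,t}^w}\cdots e^{-p_{m,t}^w}=e^{-tq^w}$ for all $t\in[0,\tau]$.
\end{prop}

\begin{proof}
The matrix counterpart of \eqref{E} is the identity
\begin{equation}\label{Em}
JRM=MJ(M^TRM),\qquad M\text{ symplectic}.
\end{equation}
Let $u\in\Sch$. All derivatives of vectors are taken in $L^2$.

\smallskip\noindent\textbf{1.} Consider one factor, $p_t=p_{j,t}$. Differentiating $s\mapsto e^{-(1-s)p_{t+h}^w}e^{-sp_t^w}u$ gives Duhamel's formula
$$e^{-p_{t+h}^w}u-e^{-p_t^w}u=-\int_0^1e^{-(1-s)p_{t+h}^w}(p_{t+h}-p_t)^we^{-sp_t^w}u\dd s.$$
By Lemma \ref{egorov} the right-hand side is $O(h)$. So the contractions $e^{-p_t^w}$ are strongly continuous in $t$, and the same holds for $e^{-(1-s)p_t^w}$. Divide by $h$ and let $h\to0$. Dominated convergence and \eqref{E} give
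$$\partial_te^{-p_t^w}u=-\int_0^1e^{-(1-s)p_t^w}\,\dot p_t^w\,e^{-sp_t^w}u\dd s=-e^{-p_t^w}r_j^wu,
\qquad r_j=\int_0^1\dot p_t\circ e^{-2isJP_t}\dd s.$$
Duhamel's formula for matrices and \eqref{Em} give, with the same form $r_j$,
$$\partial_te^{-2iJP_t}=-2i\int_0^1e^{-2i(1-s)JP_t}J\dot P_t\,e^{-2isJP_t}\dd s=-2ie^{-2iJP_t}JR_j.$$

\smallskip\noindent\textbf{2.} Put $M_j=e^{-2iJP_{j,t}}$ and $\mathcal V_t=e^{-p_{1,t}^w}\cdots e^{-p_{m,t}^w}$. The product rule applies to $\mathcal V_tu$, because each factor is a strongly continuous family of contractions that preserves $\Sch$ and is differentiable on each vector of $\Sch$. Move each $r_j^w$ to the right by \eqref{E}, and each $JR_j$ by \eqref{Em}. This yields
$$\partial_t\mathcal V_tu=-\mathcal V_tr^wu,\qquad \partial_t(M_1\cdots M_m)=-2iM_1\cdots M_mJR,$$
where in both cases $r=\sum_jr_j\circ(M_{j+1}\cdots M_m)$. Since $M_1\cdots M_m=e^{-2itJQ}$, the second equation says that $r=q$. By the first one, $s\mapsto\mathcal V_se^{-(t-s)q^w}u$ has zero derivative on $[0,t]$. As $\mathcal V_0=I$, we get $\mathcal V_tu=e^{-tq^w}u$, and $\Sch$ is dense in $L^2$.
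\end{proof}

We turn to the matrices. For $t\in\R$, define the Hermitian nonnegative matrix
\begin{equation}\label{G}
G_t=\int_0^1\big(e^{-2ist\overline F}\big)^*(\re Q)\,e^{-2ist\overline F}\dd s,
\end{equation}
and set
$$W_t=\sqrt{G_t},\qquad N_t=-4itW_tJW_t.$$
The matrix $N_t$ is continuous in $t$, and it is Hermitian because $iJ$ is. The function $\varphi(z)=z^{-1}\Log(1+z)$, with $\varphi(0)=1$, is holomorphic on $\C\setminus(-\infty,-1]$ and positive on $(-1,+\infty)$.

\begin{prop}\label{matrix}
For all $t\in\R$, the spectrum of $N_t$ lies in $(-1,+\infty)$. The matrix $A_t=W_t\varphi(N_t)W_t$ is real, symmetric, nonnegative and analytic in $t$. The matrix $H_t=e^{2itJA_t}e^{-2itF}$ is real and symplectic.
\end{prop}

\begin{proof}
Let $K_t=e^{-2itF}e^{-2it\overline F}$. Since $e^{-2itF}$ is symplectic, $e^{-2itF}J=J(e^{2itF})^T=J(e^{-2it\overline F})^*$. Hence
$$\partial_tK_t=-4ie^{-2itF}J(\re Q)e^{-2it\overline F}=-4iJ\big(e^{-2it\overline F}\big)^*(\re Q)e^{-2it\overline F},$$
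and integration gives
\begin{equation}\label{K}
K_t-I=-4itJG_t.
\end{equation}
With $Y_t=-4itJW_t$, we therefore have $K_t-I=Y_tW_t$ and $N_t=W_tY_t$. These two matrices have the same spectrum. So the least eigenvalue of $I+N_t$ never vanishes, because $K_t$ is invertible. It is continuous in $t$ and equals $1$ at $t=0$, so it is always positive.

The identity $\varphi(W_tY_t)W_t=W_t\varphi(Y_tW_t)$ holds for resolvents, and hence for $\varphi$ by Cauchy's formula. It gives
$$A_t=G_t\,\varphi(K_t-I),\qquad\text{so that}\qquad -4itJA_t=\Log K_t$$
by \eqref{K}. The first formula shows that $A_t$ is analytic in $t$. Since $\overline{K_t}=K_t^{-1}$, we have $\overline{\Log K_t}=-\Log K_t$. So the second formula shows that $A_t$ is real for $t\ne0$, while $A_0=\re Q$. By its definition, $A_t$ is also Hermitian and nonnegative. Finally, $H_t$ is a product of symplectic matrices, and
$$\overline{H_t}=e^{-2itJA_t}e^{2it\overline F}=e^{2itJA_t}K_te^{2it\overline F}=H_t.\qedhere$$
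\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $H$ is real symplectic and $\|H-I\|<1$, then $\Log H=2JB$ with $B$ real and symmetric, as one sees by taking logarithms in $H^{-1}=J^{-1}H^TJ$. Now $H_t$ is analytic in $t$ and $H_0=I$. So on some interval $(-T,T)$ we can write $\Log H_t=2tJB_t$, with $B_t$ real, symmetric and analytic. Then $e^{-2itF}=e^{-2itJA_t}e^{2tJB_t}$. Proposition \ref{lift}, applied to the forms $ta_t$ and $itb_t$, gives the second assertion.

Next fix $\tau>0$. By uniform continuity there is $m$ such that $\|H_{jt/m}H_{(j-1)t/m}^{-1}-I\|<1$ for all $1\le j\le m$ and $t\in[0,\tau]$. Write the logarithms of these $m$ matrices as $2JB_{j,t}$. The $B_{j,t}$ are real, symmetric, smooth in $t$ and zero at $t=0$, and
$$e^{-2itF}=e^{-2itJA_t}e^{2JB_{m,t}}\cdots e^{2JB_{1,t}}.$$
Proposition \ref{lift} gives $e^{-\tau q^w}=e^{-\tau a_\tau^w}U_\tau$ with $U_\tau=e^{-ib_{m,\tau}^w}\cdots e^{-ib_{1,\tau}^w}$. For $t\le0$ we may take $U_t=I$.
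\end{proof}

\section{Size of the selfadjoint part}\label{real}

In this section we prove Theorem \ref{T2}. Let $|t|\le T$, $X\in\R^{2n}$ and $\Gamma=\sqrt{\re Q}$. The matrix $\varphi(N_t)$ is positive definite and continuous in $t$. Hence
\begin{equation}\label{compare}
a_t(X)\asymp|W_tX|^2=\int_0^1|y_0(s)|^2\dd s,\qquad\text{where}\quad y_j(s)=t^j\Gamma(\im F)^je^{-2ist\overline F}X.
\end{equation}
Since $-2i\overline F=-2\im F-2iJ\Gamma^2$, these functions satisfy
\begin{equation}\label{system}
y_j'=-2y_{j+1}-2it^{j+1}\Gamma(\im F)^jJ\Gamma\,y_0,\qquad 0\le j\le k_0.
\end{equation}
The matrix $\Gamma(\im F)^{k_0+1}$ vanishes on $S$, which is the common kernel of the matrices $\Gamma(\im F)^j$, $j\le k_0$. It can thus be written $\sum_{j\le k_0}C_j\Gamma(\im F)^j$ with constant matrices $C_j$, and so
$$y_{k_0+1}=\sum_{j=0}^{k_0}t^{k_0+1-j}C_jy_j.$$
After this substitution, \eqref{system} is a closed linear system for $y=(y_0,\dots,y_{k_0})$, whose coefficients are polynomials in $t$.

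Consider the solutions of this system with arbitrary initial data $y(0)\in(\C^{2n})^{k_0+1}$. If $y_0$ vanishes on $[0,1]$, then \eqref{system} shows in turn that $y_1,\dots,y_{k_0}$ vanish. So $\int_0^1|y_0|^2\dd s$ is a positive definite Hermitian form in $y(0)$, and it depends continuously on $t$. By compactness of $[-T,T]$, it is uniformly comparable to $|y(0)|^2$. For the solution in \eqref{compare},
$$|y(0)|^2=\sum_{j=0}^{k_0}t^{2j}\re q\big((\im F)^jX\big),$$
which proves Theorem \ref{T2}.\qed

\section{Regularizing effects of quadratic semigroups}\label{reg}

Since $U_t$ is unitary, it suffices to prove Theorems \ref{T3} and \ref{T4} with $e^{-ta_t^w}$ in place of $e^{-tq^w}$.

\subsection{Smoothing estimates}
We first treat an arbitrary nonnegative form, expressing the linear forms through its square root.

\begin{lem}\label{slice}
Let $Z$ be a real symmetric matrix, $\alpha(X)=\langle ZX,ZX\rangle$, and $L(v)=\langle v,ZX\rangle^w$ for $v\in\C^{2n}$. Then
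$$\big\|L(v_1)\cdots L(v_m)e^{-\alpha^w}\big\|\le e^{2m\|Z\|^2}\sqrt{m!}\ \prod_{j=1}^m|v_j|.$$
\end{lem}

\begin{proof}
By density we may work on $\Sch$. If $(e_j)$ is the canonical basis, the operators $L(e_j)$ are symmetric and $\alpha^w=\sum_jL(e_j)^2$. So $\|L(v)u\|^2\le|v|^2(\alpha^wu,u)$ by the Cauchy--Schwarz inequality. Since $\lambda e^{-2\lambda/m}\le m/e$ for $\lambda\ge0$, the spectral theorem gives
\begin{equation}\label{one}
\big\|L(v)e^{-\alpha^w/m}\big\|\le\sqrt{m/e}\ |v|.
\end{equation}
We have $Ze^{-2isJZ^2}=e^{-2isZJZ}Z$, and $ZJZ$ is antisymmetric. Hence \eqref{E} reads $L(v)e^{-s\alpha^w}=e^{-s\alpha^w}L(e^{2isZJZ}v)$, and therefore
$$L(v_1)\cdots L(v_m)e^{-\alpha^w}=L(v_1')e^{-\alpha^w/m}\cdots L(v_m')e^{-\alpha^w/m},\qquad v_j'=e^{2i\frac{j-1}mZJZ}v_j.$$
The lemma follows from \eqref{one}, $|v_j'|\le e^{2\|Z\|^2}|v_j|$ and $(m/e)^m\le m!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
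Let $0<t\le1$ and $Z=\sqrt{tA_t}$, whose norm is bounded independently of $t$. Let $X_0\in S^\perp$ have index $k$. The form $\rho_k$ has kernel $V_k$ and $X_0\in V_k^\perp$. Together with Theorem \ref{T2}, this gives, for all $X\in\R^{2n}$,
$$|\langle X_0,X\rangle|\le C|X_0|\sqrt{\rho_k(X)}\le C'|X_0|\,t^{-k-\frac12}|ZX|,$$
where $C$ and $C'$ depend only on $q$. So $ZX\mapsto\langle X_0,X\rangle$ is a well-defined linear form on the range of $Z$, and $\langle X_0,X\rangle=\langle v,ZX\rangle$ for some $v$ with $|v|\le C'|X_0|t^{-k-1/2}$. Do this for $X_1,\dots,X_m$ and apply Lemma \ref{slice}.
\end{proof}

\subsection{Directions without smoothing}
We now prove Theorem \ref{T4}. Let $Y=(y,\eta)\in S$. The unitary operator $\tau_Yu(x)=e^{i\langle\eta,x\rangle}u(x-y)$ satisfies $\tau_Y^{-1}f^w\tau_Y=f(\cdot+Y)^w$ for every polynomial $f$. The upper bound in Theorem \ref{T2} gives $a_t(Y)=0$, hence $a_t(\cdot+Y)=a_t$ because $a_t\ge0$. So $\tau_Y$ commutes with $e^{-ta_t^w}$, and
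$$\tau_Y^{-1}\langle X_0,X\rangle^we^{-ta_t^w}\tau_Y-\langle X_0,X\rangle^we^{-ta_t^w}=\langle X_0,Y\rangle e^{-ta_t^w}.$$
The left-hand side is bounded uniformly in $Y\in S$, and $e^{-ta_t^w}\ne0$. The linear form $\langle X_0,\cdot\rangle$ is thus bounded on $S$, so it vanishes there.\qed

\section{Subelliptic estimates for quadratic operators}\label{sub}

In \cite{HPV1,AB}, subelliptic estimates are deduced from smoothing estimates by real interpolation \cite[Corollary 5.13]{L}. The case needed for Theorem \ref{T5} has a direct proof. The telescoping sum in it is the one used for sharp Marchaud inequalities \cite{D}.

\begin{lem}\label{interp}
Let $(e^{-t\mathcal P})_{t\ge0}$ be a strongly continuous contraction semigroup on a Hilbert space, and let $\mathcal B$ be selfadjoint. Assume that for $0<t\le1$ the operator $e^{-t\mathcal P}$ maps into $D(\mathcal B^2)$, with $\|\mathcal B^2e^{-t\mathcal P}\|\le Ct^{-2}$. Then $D(\mathcal P)\subset D(\mathcal B)$, and $\|\mathcal Bu\|\le11\sqrt C\,(\|\mathcal Pu\|+\|u\|)$ on $D(\mathcal P)$.
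\end{lem}

\begin{proof}
Let $u\in D(\mathcal P)$. For $j\ge0$, put
$$E_j=e^{-2^{-j}\mathcal P},\qquad z_j=2^j(I-E_j)u,\qquad \varepsilon_j=\|(I-E_j)z_j\|.$$
Then $\|z_j\|\le\|\mathcal Pu\|$. For $j\ge1$ we have $E_{j-1}=E_j^2$, so $(I+E_j)z_j=2z_{j-1}$. The parallelogram law gives $\varepsilon_j^2\le4\|z_j\|^2-4\|z_{j-1}\|^2$, whence $\sum_{j\ge1}\varepsilon_j^2\le4\|\mathcal Pu\|^2$.

The vectors $u_j=(2E_j-E_j^2)u$ converge to $u$, and
$$d_j:=u_j-u_{j-1}=E_j(2I+E_j)(I-E_j)^2u.$$
Thus $\|d_j\|\le3\cdot2^{-j}\varepsilon_j$ and $\|\mathcal B^2d_j\|\le3C\,2^j\varepsilon_j$. For $i\le j$ it follows that
$$|(\mathcal Bd_i,\mathcal Bd_j)|\le\|\mathcal B^2d_i\|\,\|d_j\|\le9C\,2^{i-j}\varepsilon_i\varepsilon_j.$$
Summing, $\|\sum_j\mathcal Bd_j\|^2\le27C\sum_j\varepsilon_j^2$ over any finite set of indices. As $\mathcal B$ is closed, $u\in D(\mathcal B)$ and $\|\mathcal B(u-u_0)\|^2\le108C\|\mathcal Pu\|^2$. Finally, $\|\mathcal Bu_0\|^2\le\|\mathcal B^2u_0\|\,\|u_0\|\le9C\|u\|^2$.
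\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $0\le k\le k_0$. Diagonalizing $\rho_k$, we write $\Lambda_k^2=1+\sum_j(\langle Y_j,X\rangle^w)^2$ with $Y_j\in V_k^\perp$. By Theorem \ref{T3} with $m=2$ and $m=4$, the operator $e^{-tq^w}$ maps into $D(\Lambda_k^4)$, and $\|\Lambda_k^4e^{-tq^w}\|\le Ct^{-2(2k+1)}$ for $0<t\le1$. Let $\theta=1/(2k+1)$. H\"older's inequality for the spectral measure gives $\|\Lambda_k^{4\theta}v\|\le\|\Lambda_k^4v\|^\theta\|v\|^{1-\theta}$, so $\|\Lambda_k^{4\theta}e^{-tq^w}\|\le C^\theta t^{-2}$. Lemma \ref{interp} therefore applies with $\mathcal P=q^w$ and $\mathcal B=\Lambda_k^{2\theta}$.
\end{proof}

\section{Appendix}\label{app}

Lemma \ref{egorov} is well known, see \cite{H95}. We include a proof by analytic vectors \cite{N}, so that nothing above depends on Mehler's formula. It uses two textbook facts.

The first is the composition formula of the Weyl calculus \cite[Section 18.5]{H3}. For a quadratic form $p$ and a polynomial $f$, it gives
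\begin{equation}\label{bracket}
[p^w,f^w]=-i\{p,f\}^w,\qquad\{p,f\}(X)=\langle2JPX,\nabla f(X)\rangle.
\end{equation}
The second concerns the span $\mathcal E_d$ of the Hermite functions of degree at most $d$ \cite[Appendix to V.3]{RS}. The union of the spaces $\mathcal E_d$ is dense in $\Sch$. The operators $x_j$ and $D_{x_j}$ map $\mathcal E_d$ into $\mathcal E_{d+1}$ with norm $O(\sqrt{d+1})$. The seminorms $\|f^w\cdot\|$, with $f$ a polynomial, define $\Sch$ and its topology.

\begin{proof}[Proof of Lemma \ref{egorov}]
There is $C>0$, independent of $d$, such that $p^w:\mathcal E_d\to\mathcal E_{d+2}$ has norm at most $C(d+1)$. So for $u\in\mathcal E_d$ we have $(p^w)^ku\in\mathcal E_{d+2k}$ and
$$\|(p^w)^ku\|\le(2C)^k\frac{(d+k)!}{d!}\|u\|.$$
The power series $u(s)=\sum_k(-sp^w)^ku/k!$ therefore converges in $\Sch$ for $|s|<s_0=1/(2C)$. Its sum solves $u'=-p^wu$, so $u(s)=e^{-sp^w}u$ for $0\le s<s_0$.

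Fix such an $s$ and let $f_\sigma=f\circ e^{-2i(s-\sigma)JP}$. Then $\partial_\sigma f_\sigma=i\{p,f_\sigma\}$, and by \eqref{bracket},
$$\partial_\sigma\big(e^{-(s-\sigma)p^w}f_\sigma^wu(\sigma)\big)
=e^{-(s-\sigma)p^w}\big([p^w,f_\sigma^w]+(\partial_\sigma f_\sigma)^w\big)u(\sigma)=0.$$
Comparing $\sigma=0$ with $\sigma=s$ proves \eqref{E} for this $u$. By density, \eqref{E} holds in $\Sch'$ for all $u\in\Sch$ and $0\le s<s_0$. For every $f$, its right-hand side is a continuous function of $s$ with values in $L^2$. Hence $e^{-sp^w}u$ lies in $\Sch$ and is continuous in $s$ for the topology of $\Sch$. The semigroup law extends both conclusions to all $s\ge0$.
\end{proof}

\end{document}
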